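\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand*{\theknown}{\Alph{known}}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The largest fibers of iterates of $\phi$ and $\sigma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
We study how often an iterate of Euler's function $\phi$, or of the sum-of-divisors function $\sigma$, can take a single value. Throughout, $A=a_1\circ\cdots\circ a_k$ with each $a_j\in\{\phi,\sigma\}$, and
\[N_A(n)=\#\{m:A(m)=n\},\qquad M_A(x)=\max_{n\le x}N_A(n).\]
The main examples are the $k$-th iterates $\phi_k$ and $\sigma_k$. We prove the upper bound conjectured by Akande \cite{Akande} for $\phi_k$, with lower-order terms and for every $A$.

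Write $\log_j$ for the $j$-th iterate of the logarithm. For $k=1$, Pomerance \cite{Pom80,Pom89} sharpened work of Erd\H{o}s as follows. (He treats $\phi$, and his argument adapts to $\sigma$.)

\begin{known}[Pomerance]\label{A}
For $a\in\{\phi,\sigma\}$, as $n\to\infty$,
\[N_a(n)\le n\exp\left(-(1+o(1))\frac{\log n\,\log_3 n}{\log_2 n}\right).\]
\end{known}

Pomerance showed that this is best possible for $\phi$ under a hypothesis on smooth shifted primes. Unconditionally, a recent preprint of OpenAI \cite{OpenAI} proves Erd\H{o}s's conjecture \cite{Erdos} that, for each $\epsilon>0$, one has $N_\phi(n)>n^{1-\epsilon}$ infinitely often. For higher iterates, the best bound we know of is the one with which Akande \cite{Akande} settled a conjecture of De Koninck and K\'atai.

\begin{known}[Akande]\label{B}
For fixed $k$ and $\beta<k$, as $n\to\infty$,
\[N_A(n)\le n\exp\left(-(1+o(1))\frac{\log n\,(\log_3 n)^{\beta}}{(\log_2 n)^k}\right).\]
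\end{known}

Here each iteration costs nearly a factor of $\log_2 n$ in the exponent. Guided by conditional work of Lamzouri \cite{Lam}, Akande \cite[Section 4]{Akande} suggested that the true maximal order for $\phi_k$ is
\begin{equation}\label{conj}
n\exp\left(-(1+o(1))\frac{\log n\,\log_{k+2} n}{\log_2 n}\right).
\end{equation}

Our proof starts from Rankin's trick, as in \cite{Pom89,BFPS}, and from the recursively defined sets of primes in \cite{Lam}. Let $P_0$ be the set of primes dividing $n$, and let $P_j$ be the set of primes $p$ for which $p-1$ is composed of primes in $P_{j-1}$. If $\phi_k(m)=n$, then $m$ is composed of primes in $P_k$. In Section \ref{bounds} we show by a sieve argument that, in passing from $P_{j-1}$ to $P_j$, a sum of the form $\sum_{p>z}p^{\delta-1}$ essentially does no more than exponentiate. For $\sigma$ there is a further obstacle: if $p^2\mid m$, then $p+1$ need not divide $\sigma(m)$. We overcome it in Section \ref{proofs} by replacing the sets $P_j$ with random multiplicative weights.

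Put $I(\lambda)=\int_1^\lambda e^v\,dv/v$, and let $\xi$ be the inverse function of $I$. Integration by parts gives $I(\lambda)=e^\lambda(\lambda^{-1}+\lambda^{-2}+O(\lambda^{-3}))$. Hence, as $t\to\infty$, we have $\xi'(t)\sim1/t$ and
\[\xi(t)=\log t+\log_2t+\frac{\log_2t-1+o(1)}{\log t}.\]

\begin{theorem}\label{main}
There are absolute constants $C$ and $t_0$ such that, whenever $k\ge1$ and $t=\log_{k+1}x\ge t_0$,
\[M_A(x)\le x\exp\left(-\frac{\log x}{\log_2x}\left(\xi(t)-C\,\frac{\log t}{t}\right)\right).\]
In particular, for fixed $k$, as $n\to\infty$,
\[N_A(n)\le n\exp\left(-\frac{\log n}{\log_2n}\left(\log_{k+2}n+\log_{k+3}n+\frac{\log_{k+3}n-1+o(1)}{\log_{k+2}n}\right)\right).\]
\end{theorem}

We derive this from a bound that depends only on the primes dividing $A(m)$.

\begin{theorem}\label{smooth}
There are absolute constants $C$ and $t_0$ with the following property. Let $k\ge1$, $x\ge100$, $\log x\le y\le x$ and $u=\log x/\log y$, and suppose that $t=\log_ku\ge t_0$. If $\mathcal P$ is any set of at most $\pi(y)$ primes, then
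\[\#\{m\le x: p\mid A(m)\Rightarrow p\in\mathcal P\}\le x\exp\left(-u\left(\xi(t)-C\,\frac{\log t}{t}\right)\right).\]
\end{theorem}

For fixed $k$ and $u\to\infty$, the proportion of $m\le x$ with $A(m)$ $y$-smooth is therefore at most $\big((1+o(1))/(\log_ku\,\log_{k+1}u)\big)^u$. For $A=\phi$ this is due to Banks, Friedlander, Pomerance and Shparlinski \cite{BFPS}, in a wider range of $y$. For $A=\phi_k$ it matches the density that Lamzouri \cite{Lam} obtained for bounded $u$ under a weak Elliott--Halberstam conjecture.

Theorems \ref{main} and \ref{smooth} are unconditional. In Section \ref{remarks} we show that Theorem \ref{main} is best possible for every $A$, including all the terms in its second display, under an unproved hypothesis on primes in arithmetic progressions. We do not prove this lower bound unconditionally.

\medskip\noindent
\textbf{Notation and conventions.} The letters $p$ and $q$ denote primes, and $P^+(c)$ is the largest prime factor of $c$, with $P^+(1)=1$. An integer is $z$-smooth if all its prime factors are at most $z$, and $z$-rough if they all exceed $z$. The number of $z$-smooth integers up to $v$ is $\Psi(v,z)$. We set $\log_0v=v$. Implied constants are absolute, except that in Section \ref{remarks} they may depend on the constants in the Hypothesis.

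\section{Bounds on some weighted sums}\label{bounds}
We begin with the sum over primes that gives rise to $\xi$.

\begin{lemma}\label{primes}
Let $y$ be large, $2\le\lambda\le3\log_2y$ and $\delta=\lambda/\log y$. If $1/4\le\delta\log z\le1$, then
\[\sum_{z<p\le y}p^{\delta-1}=I(\lambda)+O(1).\]
\end{lemma}
\begin{proof}
By partial summation and the estimate $\pi(v)=\operatorname{li}(v)+O(v/(\log v)^5)$, the sum is
\[\int_{\delta\log z}^{\lambda}\frac{e^v}{v}\,dv+O\left(\frac{e^\lambda}{(\log z)^4}\right).\]
Now use $e^\lambda\le(\log y)^3$ and $\log z\gg\log y/\log_2y$.
\end{proof}

For the rest of this section, let $z\ge e^{10}$, $\eta=1/\log z$ and $0<\delta\le\eta/2$. A \emph{$(z,\delta)$-weight} is a completely multiplicative function $w$ such that $0\le w(p)\le p^{\eta/2-\delta}$ for every $p$. Its \emph{mass} is
\[S=\sum_{p>z}w(p)p^{\delta-1}.\]
Since $w(p)p^{\delta-1}\le p^{-19/20}$, we have
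\begin{equation}\label{rough}
\sum_{b\ z\text{-rough}}\frac{w(b)b^\delta}{\phi(b)}=\prod_{p>z}\left(1+w(p)p^{\delta-1}+O(p^{-3/2})\right)\ll e^S.
\end{equation}

\begin{lemma}\label{mean}
If $w$ is a $(z,\delta)$-weight of mass $S$, then $\sum_{m\le x}w(m)\ll x^{1-\delta}e^S$ for $x\ge1$.
\end{lemma}
\begin{proof}
We have $\Psi(v,z)\ll v^{1-\eta/2}$ for all $v\ge1$. This is \cite[Theorem III.5.1]{Ten} for $v\ge z$, and it is trivial for $v<z$. So the sum of $w(c)$ over $z$-smooth $c\le v$ is at most $v^{\eta/2-\delta}\Psi(v,z)\ll v^{1-\delta}$. Write $m=bc$ with $b$ $z$-rough and $c$ $z$-smooth, take $v=x/b$, and sum over $b$ using \eqref{rough}.
\end{proof}

The next lemma transfers a bound for the mass to the shifted primes. Discarding the primality of $p$ would cost a factor of $\log z$, which we cannot afford, since it would be exponentiated at each later step.

\begin{lemma}\label{shift}
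Let $a\in\{\phi,\sigma\}$ and $0<\delta'<\delta$. If $w$ is a $(z,\delta)$-weight of mass $S$, then
\[\sum_{p>z}w(a(p))\,p^{\delta'-1}\ll\frac{\eta}{\delta-\delta'}\,e^S.\]
\end{lemma}
\begin{proof}
We use two standard estimates. First, Brun's sieve \cite[Theorem 2.2]{HR} gives, uniformly for $2\le Q\le T$, integers $d\ge1$ and $\varepsilon=\pm1$,
\begin{equation}\label{brun}
\#\{1\le v\le2T: v(dv+\varepsilon)\text{ has no prime factor}<Q\}\ll\frac{d}{\phi(d)}\frac{T}{(\log Q)^2}.
\end{equation}
Second, for $2\le Q\le2z$,
\begin{equation}\label{euler}
\sum_{P^+(c)\le Q}\frac{c^{\eta/2}}{\phi(c)}\left(1+\frac{\log c}{\log Q}\right)\ll\log Q.
\end{equation}
To see this, put $\theta=\eta/2+1/(10\log Q)$, so that $\theta<1/4$ and $\theta\ll1/\log Q$. The summand is $O(c^\theta/\phi(c))$, and the resulting Euler product is $\ll\exp(\sum_{p\le Q}p^{\theta-1})\ll\log Q$.

For $p>z$, write $a(p)=bc$ with $b$ $z$-rough and $c$ $z$-smooth. Then $p=bc+\varepsilon$, where $\varepsilon=\pm1$ depends only on $a$, and
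\[w(a(p))p^{\delta'-1}\ll w(b)b^{\delta'-1}c^{\eta/2-1}.\]
As $c$ is even, we may write $c=qc'$ with $q=P^+(c)$. Divide the range of $q$ into blocks $[Q,2Q)$, where $Q=2^i\le z$ and $i\ge1$. In such a block $c'$ is $2Q$-smooth and $q^{\eta/2}\ll1$. For fixed $b$ and $c'$, \eqref{brun} with $T=Q$ shows that the primes $q$ occurring in the block satisfy
\begin{equation}\label{block}
\sum_q q^{\eta/2-1}\ll\frac{bc'}{\phi(b)\phi(c')}\frac1{(\log Q)^2}.
\end{equation}

\emph{Case 1: $b=1$.} Here $c>z-1$, so $1\ll\eta(\log Q+\log c')$. Inserting this factor and using \eqref{block} and \eqref{euler}, we find that each block contributes $O(\eta)$. There are $O(1/\eta)$ blocks, so the total is $O(1)$.

\emph{Case 2: $b>1$ and $\log q\ge b^{-\eta}\log z$.} Fix $b$. By \eqref{block} and \eqref{euler}, each block contributes $\ll w(b)b^{\delta'}/(\phi(b)\log Q)$. Only blocks with $\frac12b^{-\eta}\log z\le\log Q\le\log z$ occur, and over these
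\[\sum_Q\frac1{\log Q}\ll1+\eta\log b\le\frac{\eta}{\delta-\delta'}\,b^{\delta-\delta'}.\]
Summing over $b$ by \eqref{rough} gives the bound in the lemma.

\emph{Case 3: $b>1$ and $\log q<b^{-\eta}\log z$.} Now we sieve over $b$. Suppose that $T<b\le2T$, where $T=2^iz$ and $i\ge0$. Then $c$ is $Q_T$-smooth, where $\log Q_T=T^{-\eta}\log z$, and we may assume $Q_T\ge2$. For fixed $c$, \eqref{brun} with $Q=z$ leaves $\ll\eta^2Tc/\phi(c)$ values of $b$. Each has $w(b)b^{\delta'-1}\le T^{\eta/2-1}$. By \eqref{euler}, this range of $b$ contributes
\[\ll\eta^2T^{\eta/2}\log Q_T=\eta T^{-\eta/2}\le\eta\,2^{-i\eta/2}.\]
The sum over $i$ is $O(1)$.

Since $\eta/(\delta-\delta')\ge1$ and $S\ge0$, Cases 1 and 3 are also within the stated bound.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{smooth}}\label{proofs}
Given $m$, define $m_k=m$ and $m_{j-1}=a_j(m_j)$, so that $m_0=A(m)$. We use the classical bounds
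\begin{equation}\label{classical}
\frac{m}{\log_2(3m)}\ll\phi(m)\le\sigma(m)\ll m\log_2(3m).
\end{equation}
If $\log_{k+1}x$ is large, then $k\le\log_3x$, and so $(O(\log_2x))^k\le\log x$. Iterating \eqref{classical} therefore gives
\begin{equation}\label{size}
\max_j m_j\le\min(m_0,m_k)\log x\qquad\text{whenever }\min(m_0,m_k)\le x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\mathcal M$ be the set being counted. Note that $u\le\log x\le y$. Put $E_j=\log_{k-j}u$ for $0\le j\le k$. Then $E_0=t$, $E_k=u$ and $E_j=e^{E_{j-1}}\ge6^jt$. With an absolute constant $K$ to be chosen below, and $t_0$ large in terms of $K$, set
\[\lambda=\xi(t-K\log t),\qquad\delta=\frac{\lambda}{\log y},\qquad\gamma_j=6^j\delta,\qquad z_j=\exp\left(\frac1{4\gamma_j}\right).\]
Thus $\frac12\log t\le\lambda\le2\log t$ and $e^\lambda\ll t\log t$. Since $6^{k-1}\log t\le\log_2u\le\log_2y$, we have $\log z_j\ge\log y/(48\log_2y)\ge10$ for all $j\le k$. Also put
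\[\delta_0=\delta,\qquad\delta_j=\delta_{j-1}-\delta/E_{j-1},\]
so that $\delta_k\ge\delta(1-2/t)$.

\medskip
\emph{The weights.} For $1\le j\le k$, form a random set $\mathcal R_j$ by including each prime $p\le x^2$ with probability $p^{-8\gamma_{j-1}}$, all choices being independent. Define completely multiplicative functions by
\[w_0(p)=\begin{cases}1&p\in\mathcal P,\\0&p\notin\mathcal P,\end{cases}\qquad
w_j(p)=\begin{cases}p^{\gamma_j}&p\in\mathcal R_j,\\w_{j-1}(a_j(p))&p\notin\mathcal R_j.\end{cases}\]
As $a_j(p^e)\le p^{2e}$, induction on $j$ gives
\begin{equation}\label{growth}
w_{j-1}(a_j(p^e))\le p^{2e\gamma_{j-1}},\qquad w_{j-1}(a_j(p))\le w_j(p)\le p^{\gamma_j}.
\end{equation}
Hence $w_j$ is a $(z_j,\delta_j)$-weight for $0\le j\le k$. Call its mass $S_j$. Let $G$ be the event that
\[R_j:=\sum_{p\in\mathcal R_j,\ p>z_j}p^{\gamma_j+\delta-1}\le y^{4\gamma_j}\qquad(1\le j\le k).\]

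\medskip
\emph{The weights detect every solution.} We claim that
\begin{equation}\label{detect}
\EE\big[1_G\,w_k(m)\big]\ge\tfrac12\qquad\text{for every }m\in\mathcal M.
\end{equation}
Fix $m\in\mathcal M$ and let $D_j=\{p:p^2\mid m_j\}$. By \eqref{size} we have $m_j\le x^2$, so $\#D_j\le2\log x\le2y$. Let $F$ be the event that $D_j\subseteq\mathcal R_j$ for all $1\le j\le k$.

Suppose that $F$ holds and that $p^e\,\|\,m_j$. If $e=1$, then $w_j(p)\ge w_{j-1}(a_j(p))$. If $e\ge2$, then $p\in\mathcal R_j$, and \eqref{growth} gives
\[w_j(p^e)=p^{6e\gamma_{j-1}}\ge p^{8\gamma_{j-1}}\,w_{j-1}(a_j(p^e)).\]
Multiplying over $p$ yields $w_j(m_j)\ge w_{j-1}(m_{j-1})\prod_{p\in D_j}p^{8\gamma_{j-1}}$. Since $w_0(m_0)=1$, it follows that $w_k(m)\ge1/\PP(F)$ on $F$. So \eqref{detect} will follow once we show that $\PP(G\mid F)\ge1/2$.

Conditioning on $F$ affects $\mathcal R_j$ only at the primes of $D_j$. As $\delta\le\gamma_{j-1}$,
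\[\EE[R_j\mid F]\le\sum_{p>z_j}p^{-1-\gamma_{j-1}}+\sum_{p\in D_j,\ p>z_j}p^{2\gamma_j-1}.\]
The first sum is $O(1)$, because $\gamma_{j-1}\log z_j=1/24$. Splitting the second at $y$, we bound it by
\[y^{2\gamma_j}\Big(2+\sum_{z_j<p\le y}\frac1p\Big)\ll y^{2\gamma_j}\log(4\gamma_j\log y)\ll y^{3\gamma_j}.\]
By Markov's inequality, the conditional probability that $G$ fails is $\ll\sum_{j\ge1}e^{-6^j\lambda}$. This is less than $1/2$ for large $t$, which proves \eqref{detect}.

Sum \eqref{detect} over $m\in\mathcal M$. For some outcome in $G$ we must have $\#\mathcal M\le2\sum_{m\le x}w_k(m)$, and we fix such an outcome. By Lemma \ref{mean},
\begin{equation}\label{count}
\#\mathcal M\ll x^{1-\delta_k}e^{S_k}.
\end{equation}

\medskip
\emph{The masses.} By Lemma \ref{primes} and the inequality $t\le\log y$,
\[S_0\le\sum_{z_0<p\le y}p^{\delta-1}+\pi(y)y^{\delta-1}\le t-K\log t+O(\log t).\]
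The implied constant does not depend on $K$, so we may choose $K$ to make $S_0\le t-4\log t$.

For $j\ge1$, we split $S_j$ into three parts. The primes with $z_j<p\le z_{j-1}=z_j^6$ contribute $O(1)$. By Lemma \ref{shift}, the primes $p>z_{j-1}$ outside $\mathcal R_j$ contribute
\[\ll\frac{\gamma_{j-1}}{\delta_{j-1}-\delta_j}\,e^{S_{j-1}}=6^{j-1}E_{j-1}e^{S_{j-1}}\le\frac{E_{j-1}^2}{t}\,e^{S_{j-1}}.\]
The remaining primes contribute at most
\[R_j\le\exp(4\cdot6^j\lambda)\le\exp\left(\frac{48\log t}{t}E_{j-1}\right)\le E_j^{1/2}.\]
For large $t$ we conclude that $S_j\le E_{j-1}^2e^{S_{j-1}}+E_j^{1/2}$. If $S_{j-1}\le E_{j-1}-4\log E_{j-1}$, this gives
\[S_j\le\frac{E_j}{(\log E_j)^2}+E_j^{1/2}\le\frac{E_j}{\log E_j}\le E_j-4\log E_j.\]
By induction, $S_k\le u/\log u\le u/t$. Now \eqref{count} becomes
\[\#\mathcal M\ll x\exp\big(-u\lambda(1-2/t)+u/t\big).\]
Since $\lambda=\xi(t)+O((\log t)/t)$ and $u\ge t$, the theorem follows.
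\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\le x$. By \eqref{size}, every solution of $A(m)=n$ has $m\le x\log x$. Put $y=2\log x$. The product of the primes up to $y$ exceeds $x$, so the set $\mathcal P$ of primes dividing $n$ has at most $\pi(y)$ elements. Apply Theorem \ref{smooth} with $x\log x$ in place of $x$. With $t=\log_{k+1}x$, we have
\[u=\frac{\log x}{\log_2x}\left(1+O\left(\frac1{\log_2x}\right)\right),\qquad\log_ku=t+O(\log t).\]
Thus $\xi(\log_ku)=\xi(t)+O((\log t)/t)$. As $t\le\log_2x$, these errors and the extra factor $\log x$ are absorbed by enlarging $C$ and $t_0$. The second assertion follows from the expansion of $\xi$.
\end{proof}

\section{Remarks on the lower bound}\label{remarks}
Since $N_{\phi_k}(\phi_{k-1}(n))\ge N_\phi(n)$, the result of \cite{OpenAI} shows that $N_{\phi_k}(n)>n^{1-\epsilon}$ infinitely often, for each fixed $k$ and $\epsilon>0$. Reaching \eqref{conj} requires much more. For $k=1$ it is Pomerance's conjecture, which to our knowledge is open. The following unproved statement suffices for all $k$ at once. Here $\pi(T;h,\varepsilon)$ counts the primes $p\le T$ with $p\equiv\varepsilon\pmod h$.

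\begin{hypothesis}
There is a constant $0<\kappa<1/2$ such that, for all large $T$ and both signs,
\[\pi(T;h,\pm1)\gg\frac{T}{h\log T}\qquad\text{uniformly for }h\le T\exp(-(\log T)^\kappa).\]
\end{hypothesis}

This is a weak form of the expected asymptotic formula. The failure of that formula found by Friedlander and Granville \cite{FG} concerns larger moduli, of size $T/(\log T)^B$ with $B$ fixed.

\begin{theorem}\label{lower}
Assume the Hypothesis. Uniformly for $k\ge1$ and sufficiently large $t=\log_{k+1}x$,
\[M_A(x)=x\exp\left(-\frac{\log x}{\log_2x}\left(\xi(t)+O\left(\frac{(\log t)^2}{t}\right)\right)\right).\]
\end{theorem}

Following Erd\H{o}s \cite{Erdos} and Pomerance \cite{Pom80}, we construct many integers $m$ on which $A$ takes few values. We now put
\[y=\frac{\log x}{(\log_2x)^2},\quad\lambda=\xi(t+5\log t),\quad\delta=\frac{\lambda}{\log y},\quad s=1-\delta,\quad z=e^{1/\delta},\]
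and $E_j=\log_{k+1-j}x$, so that $E_0=t$ and $E_k=\log x$. Note that
\[\frac{\log_2x}{3\log_3x}\le\log z\le\frac12\log y.\]
Below, $o(1)$ refers to $t\to\infty$. A \emph{random product} from a finite set $P$ of primes includes each $p\in P$ independently with probability $1/(p^s+1)$. It equals a given squarefree product $h$ of these primes with probability $h^{-s}/Z(P)$, where $Z(P)=\prod_{p\in P}(1+p^{-s})$.

\begin{lemma}\label{sets}
Assume the Hypothesis. There are sets of primes $P_0=\{p:z<p\le y\},P_1,\dots,P_k$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\sum_{p\in P_j}p^{-s}=E_j+5\log E_j+O(1)$, and $\log p\le(\log E_j)^2\log z$ for all $p\in P_j$.
\item[(ii)] If $j\ge1$ and $p\in P_j$, then $p>z^{E_{j-1}/3}$ and $a_j(p)=c_j(p)h_j(p)$, where $c_j(p)\le z$ is an integer and $h_j(p)$ is a squarefree product of primes in $P_{j-1}$.
\end{enumerate}
\end{lemma}
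\begin{proof}
For $j=0$, use Lemma \ref{primes} and $\log y=\lambda\log z$. Suppose that $P_{j-1}$ has been found. Write $E=E_{j-1}$ and $Z=Z(P_{j-1})\asymp E^5E_j$.

Let $h$ be a random product from $P_{j-1}$. Its number of prime factors has mean at least $E$ and variance at most $2E$. Also $\EE\log h\le2E(\log E)^2\log z$. By the inequalities of Chebyshev and Markov, the values of $h$ with
\[E/2\le\log h/\log z\le E(\log E)^3\]
satisfy $\sum h^{-s}\ge Z/2$.

Fix such an $h$. Then $\log(hz)\le E^2\log z$. Since $E\le\log_2x$, we also have $\log(hz)\le(\log z)^{2+o(1)}$. As $\kappa<1/2$, the Hypothesis applies for $h\sqrt z\le T\le hz/2$, and partial summation gives
\[\sum_{\substack{p\le hz/2\\h\mid a_j(p)}}\frac1p\gg\frac1h\int_{h\sqrt z}^{hz/2}\frac{dT}{T\log T}\gg\frac1{hE^2}.\]
These primes lie in $[h-1,hz/2]$. They therefore satisfy (ii) and the size bound in (i), and their sum of $p^{-s}$ is $\gg h^{-s}/E^2$.

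Different $h$ give different primes, since $h$ is the largest $z$-rough divisor of $a_j(p)$. Summing over $h$, we obtain primes with $\sum p^{-s}\gg Z/E^2\gg E^3E_j$, which exceeds $2E_j$ for large $t$. Discard primes one at a time until (i) holds with error at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Theorem \ref{main}, only the lower bound remains. Put $V=(\log x)^{2/3}$. By Lemma \ref{sets}(i), we can choose $P\subseteq P_k$ with
\[\sum_{p\in P}\frac{\log p}{p^s+1}=\log x-2V+O(1).\]
Let $m$ be a random product from $P$. The sum above is the mean of $\log m$, and the variance is at most $(\log_2x)^3\log x$. So, with probability $1-o(1)$,
\begin{equation}\label{range}
xe^{-3V}\le m\le xe^{-V}.
\end{equation}

\medskip
\emph{Repeated primes are rare.} Define $r_k=m$ and $r_{j-1}=\prod_{p\mid r_j}h_j(p)$, so that $r_j$ is composed of primes in $P_j$. For $1\le j\le k$ and any $d$, Lemma \ref{sets} gives
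\[\sum_{\substack{p\in P_j\\d\mid h_j(p)}}p^{-s}\le2d^{-s}Z(P_{j-1})\sum_{c\le z}c^{-s}\le B_jd^{-s},\qquad B_j:=E_j^2\log z.\]
Set $W_k=1$ and $W_{j-1}=2B_j^2W_j$. We claim that $\PP(d\mid r_j)\le W_jd^{-s}$ whenever $d$ is a prime or a product of two primes, possibly equal.

This is clear for $j=k$. If $d\mid r_{j-1}$, there are two possibilities. Either $d\mid h_j(p)$ for some $p\mid r_j$, or $d=qq'$ with $q\mid h_j(p)$ and $q'\mid h_j(p')$ for distinct primes $p,p'$ dividing $r_j$. By the claim for $j$, these events have total probability at most $W_j(B_j+B_j^2)d^{-s}$. The claim follows by downward induction.

We have $B_k\le(\log x)^2\log_2x$, $B_j\le(\log_2x)^3$ for $j<k$, and $k\le\log_3x$. Hence every $W_j$ is at most $(\log x)^5$. The probability that one of $r_1,\dots,r_k$ is not squarefree is thus at most
\[k(\log x)^5\sum_{q>z^{t/3}}q^{-2s}\ll(\log x)^6y^{-t/(6\lambda)}=o(1).\]
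Let $\mathcal M$ be the set of values of $m$ for which \eqref{range} holds and $r_1,\dots,r_k$ are squarefree. It has probability at least $1/2$, and each $m$ has probability at most $m^{-s}$. Therefore
\begin{equation}\label{many}
\#\mathcal M\ge\tfrac12x^{1-\delta}e^{-3V}.
\end{equation}

\medskip
\emph{The image is small.} For $m\in\mathcal M$, put $c_j=\prod_{p\mid r_j}c_j(p)$, so that $a_j(r_j)=c_jr_{j-1}$. By \eqref{range} and repeated use of \eqref{classical}, all the $m_j$, $r_j$ and $c_j$ are at most $x$.

Let $\theta_j=m_j/r_j$, written in lowest terms. For $j\ge1$, let $g_j$ be the product of those primes dividing $r_j$ that divide the numerator or denominator of $\theta_j$. Every prime factor of $r_j/g_j$ divides $m_j$ exactly once. Thus $m_j=(r_j/g_j)(g_j\theta_j)$ is a factorization into coprime integers, and applying $a_j$ gives
\[\theta_{j-1}=\frac{c_j\,a_j(g_j\theta_j)}{a_j(g_j)}.\]
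Since $\theta_k=1$, the value $A(m)=\theta_0r_0$ is determined by the sequence $g_k,c_k,\dots,g_1,c_1,r_0$.

We count these sequences in order. Once $\theta_j$ is known, Lemma \ref{sets}(ii) shows that at most $6\log x/(E_{j-1}\log z)$ primes of $P_j$ divide its numerator or denominator, and $g_j$ is the product of a subset of them. Each $c_j$ is $z$-smooth, so it has at most $(2\log x)^z$ possible values. Similarly, $r_0$ is $y$-smooth and has at most $(2\log x)^{\pi(y)}$ possible values. Therefore
\[\log\#A(\mathcal M)\ll\frac{\log x}{t\log z}+y\ll\frac{\log x}{\log_2x}\cdot\frac{\log t}{t}.\]
By \eqref{many} and the pigeonhole principle, some $n\le x$ satisfies
\[N_A(n)\ge x^{1-\delta}\exp\left(-O\left(\frac{\log x}{\log_2x}\cdot\frac{\log t}{t}\right)\right).\]
Finally, since $t\le\log_2x$,
\[\delta\log_2x=\lambda\left(1+O\left(\frac{\log_3x}{\log_2x}\right)\right)=\xi(t)+O\left(\frac{(\log t)^2}{t}\right).\qedhere\]
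\end{proof}

\end{document}
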